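\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}
\newcommand{\dive}{\operatorname{div}}

\begin{document}
\title[Motion by arbitrary functions of horizontal curvature]{A sharp comparison theorem for motion by arbitrary functions of horizontal curvature in the Heisenberg groups}
\author{Claude}
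\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the continuous nondecreasing functions $g$, of any growth, for which the level-set equation of the motion $V_H=g(\kappa_H)$ in the Heisenberg group $\HH^n$ has a comparison principle. No symmetry of the solutions is assumed. For $n\ge2$ comparison always holds, and it also holds for the horizontal Gauss curvature flow. For $n=1$ it holds if and only if $1/(1+|g|)$ is integrable neither at $+\infty$ nor at $-\infty$. When this Osgood condition fails, a single characteristic saddle point of the initial function produces a continuum of solutions. One additional condition at such points makes the problem in $\HH^1$ well posed for every monotone law, isotropic or not.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns hypersurfaces $\Gamma_t$ in the Heisenberg group $\HH^n=\R^{2n}\times\R$ that move according to
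\begin{equation}\label{law}
V_H=g(\kappa_H).
\end{equation}
Here $V_H$ is the \textit{horizontal normal velocity}, $\kappa_H$ is the \textit{horizontal mean curvature}, and $g:\R\to\R$ is continuous and nondecreasing. If the hypersurfaces are level sets of a function $u$, the law becomes
\begin{equation}\label{lse}
u_t=|\nabla_Hu|\;g\left(\dive_H\frac{\nabla_Hu}{|\nabla_Hu|}\right).
\end{equation}
The choice $g(\kappa)=\kappa$ gives the horizontal mean curvature flow.

In Euclidean space, the level-set theory of \cite{CGG,ES} was extended to speeds of arbitrary growth by Goto \cite{Go} and by Ishii and Souganidis \cite{IS}. The growth of $g$ plays no role there. In $\HH^n$ even a smooth hypersurface usually has unbounded curvature near its \textit{characteristic points}, where $\nabla_Hu=0$; see \cite{BFF} for this blow-up along the flow. We shall see that the behavior of $g$ at infinity can then decide whether the motion is unique.

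\subsection{Uniqueness}
We work with viscosity solutions (Definition \ref{def visc}). By the \textit{comparison principle} we mean the following statement.
\begin{itemize}
\item[(CP)] Let $\Omega\subset\HH^n$ be bounded and open and let $T>0$. Let $u$ and $-v$ be upper semicontinuous on $\ol\Omega\times[0,T)$, with $u$ a subsolution and $v$ a supersolution in $\Omega\times(0,T)$. If $u\le v$ on $(\ol\Omega\times\{0\})\cup(\partial\Omega\times[0,T))$, then $u\le v$ in $\Omega\times(0,T)$.
\end{itemize}
This includes the comparison of functions on $\HH^n$ that are constant outside a compact set.

For $g(\kappa)=\kappa$ and $n=1$, Ferrari, Liu and Manfredi \cite[Theorem 1.1]{FLM} compared such functions when one of them is symmetric about the vertical axis. Capogna and Citti \cite{CC} had treated graphs, and initial data that remain ordered under all vertical translations. Baspinar and Citti \cite{BC} give a comparison result for continuous solutions in step-two Carnot groups, with a definition that prescribes the sub-Laplacian at characteristic points. We refer to \cite{DS,KLZZ} for the relation between the definitions and for the comparison problem for semicontinuous solutions. These works concern speeds of at most linear growth. The horizontal Gauss curvature flow was studied for graphs in \cite{HM}.

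Our main result removes both the symmetry and the restriction on the speed, as far as this is possible.

\begin{thm}[Comparison theorem]\label{main}
Let $g:\R\to\R$ be continuous and nondecreasing. The following statements about \eqref{lse} in $\HH^n$ are equivalent.
\begin{enumerate}
\item[(a)] The comparison principle {\rm(CP)} holds.
\item[(b)] Every $u_0\in C(\HH^n)$ that is constant outside a compact set is the initial value of exactly one solution $u\in C(\HH^n\times[0,\infty))$.
\item[(c)] Either $n\ge2$, or $n=1$ and
\[
\int_0^\infty\frac{d\kappa}{1+|g(\kappa)|}=\int_0^\infty\frac{d\kappa}{1+|g(-\kappa)|}=\infty.
\]
\end{enumerate}
\end{thm}

Thus the flow with $g(\kappa)=|\kappa|^{\alpha-1}\kappa$, $\alpha>0$, is unique for all $\alpha$ when $n\ge2$, and exactly for $\alpha\le1$ when $n=1$. In $\HH^1$ comparison holds for $g(\kappa)=\kappa\log(2+|\kappa|)$ and fails for $g(\kappa)=\kappa\log^2(2+|\kappa|)$.

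We prove the positive part for wider classes of laws. Let $\nu=\nabla_Hu/|\nabla_Hu|$. The \textit{horizontal principal curvatures} $\kappa_1,\dots,\kappa_{2n-1}$ are the eigenvalues of the quadratic form $(\nabla_H^2u)^\ast/|\nabla_Hu|$ on $\nu^\perp$. Let $E\in C(\R^{2n-1})$ be symmetric, nondecreasing in each variable and positively homogeneous of degree one. We assume:
\begin{itemize}
\item[(E)] There is an open convex symmetric cone $\K\supset(0,\infty)^{2n-1}$ on which $E$ is strictly increasing in each variable. If $\K\ne\R^{2n-1}$, then $E\ge0$ everywhere and $E=0$ outside $\K$.
\end{itemize}
Examples are the mean curvature and the roots $\sigma_k^{1/k}$ of the elementary symmetric functions, extended by zero outside their G\aa rding cones. The case $k=2n-1$ corresponds to the Gauss curvature.

\begin{thm}[Comparison for $n\ge2$]\label{high}
Let $n\ge2$, let $E$ satisfy {\rm(E)}, and let $g$ be continuous and nondecreasing. Then {\rm(CP)} holds for the level-set equation of
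\begin{equation}\label{law high}
V_H=g\big(E(\kappa_1,\dots,\kappa_{2n-1})\big).
\end{equation}
\end{thm}

In $\HH^1$ we allow any law
\begin{equation}\label{law one}
V_H=g(\nu,\kappa_H),\qquad g\in C(S^1\times\R)\text{ nondecreasing in the second variable}.
\end{equation}
Write $z$ for the vertical coordinate. We say that a smooth function $\phi$ has a \textit{saddle} at a point if, at that point,
\[
\nabla_H\phi=0,\qquad \phi_z\ne0,\qquad \det(\nabla_H^2\phi)^\ast<0.
\]
Saddles turn out to be the only obstruction to uniqueness. For $c\in\R$, a \textit{$c$-subsolution} is a subsolution whose test functions satisfy $\phi_t\le c|\phi_z|$ at saddles; $c$-supersolutions and $c$-solutions are defined accordingly (Definition \ref{def c}).

\begin{thm}[Comparison for $n=1$]\label{one}
Consider the level-set equation of \eqref{law one}.
\begin{enumerate}
\item[(a)] {\rm(CP)} holds if, for both signs,
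\begin{equation}\label{osgood}
\int_0^\infty\frac{d\kappa}{1+\max_\nu|g(\nu,\pm\kappa)|}=\infty.
\end{equation}
\item[(b)] For every $g$ and every $c\in\R$, {\rm(CP)} holds between $c$-subsolutions and $c$-supersolutions.
\end{enumerate}
\end{thm}

As explained in \cite{FLM}, neither of the two natural penalty functions has all the properties needed at a characteristic point. We look instead at all small left translations of $u$ at once. If comparison fails, each of them touches $v$ at characteristic points only. So many contacts force a second-order bound on the two hypersurfaces by a matrix $Q$ with $(JQ)^2=I/4$, where $J$ is the complex structure of $\R^{2n}$. For $n=1$ this is a saddle. Condition \eqref{osgood} lets us turn the horizontal normal of a saddle slowly enough to remove its characteristic points at negligible cost. For $n\ge2$ we find two points at which all but at most one of the rescaled principal curvatures are strictly ordered. This leaves room for an arbitrary $g$.

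\subsection{Existence and stability}
The value $c=0$ gives a complete theory in $\HH^1$.

\begin{thm}[Well-posedness]\label{wp}
Let $u_0\in C(\HH^n)$ be constant outside a compact set.
\begin{enumerate}
\item[(a)] Under the assumptions of Theorem \ref{high} or Theorem \ref{one}(a), there is a unique continuous solution with initial value $u_0$.
\item[(b)] For every law \eqref{law one} there is a unique continuous $0$-solution with initial value $u_0$. If such laws $g_j$ converge locally uniformly to $g$, their $0$-solutions converge locally uniformly to that of $g$.
\end{enumerate}
\end{thm}

In particular, the $0$-solution is the common limit of all approximations of $g$ by monotone speeds of linear growth.

\subsection{Evolution of saddles}
When the Osgood condition fails, the velocity of a saddle is not determined by the equation.

\begin{thm}[Non-uniqueness]\label{nonuniq}
Suppose that the law \eqref{law one} satisfies, for one of the two signs,
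\begin{equation}\label{nonosgood}
\int_0^\infty\frac{d\kappa}{1+\min_\nu|g(\nu,\pm\kappa)|}<\infty.
\end{equation}
Let $u_0\in C^\infty(\HH^1)$ be constant outside a compact set and have a saddle at $p_0$. Then for every $c>0$ there is a continuous solution $u^c$ with initial value $u_0$ such that, with the same sign,
\[
u^c(p_0,t)=u_0(p_0)\pm c\,|\partial_zu_0(p_0)|\,t+O(t^2)\qquad\text{as }t\to0.
\]
\end{thm}

The constant $c$ plays a role similar to that of the flux limiter of Imbert and Monneau \cite{IM} at a junction. For laws that depend on $\nu$, our results leave a gap between \eqref{osgood} and \eqref{nonosgood}, and we do not consider such laws when $n\ge2$.

Section \ref{sec tools} collects the calculations used later. Section \ref{sec def} contains the definitions and the explicit subsolution behind Theorem \ref{nonuniq}. Theorems \ref{high} and \ref{one} are proved in Section \ref{sec comp}. Sections \ref{sec stab} and \ref{sec exist} treat stability and existence. In Section \ref{sec prop} we discuss the evolution of the surfaces and finish the proofs of Theorems \ref{nonuniq} and \ref{main}.

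\section{Tools from calculus in $\HH^n$}\label{sec tools}
\subsection{Preliminaries}
Let $J(x',x'')=(-x'',x')$ on $\R^n\times\R^n$. The group law is
\[
(x,z)\cdot(y,w)=\big(x+y,\ z+w+\tfrac12\la Jx,y\ra\big).
\]
The horizontal gradient $\nabla_H\phi(p)$ and the symmetrized horizontal Hessian $(\nabla_H^2\phi)^\ast(p)$ are the gradient and the Hessian at $0$ of $\xi\mapsto\phi(p\cdot(\xi,0))$. Thus $\nabla_H\phi=\nabla_x\phi+\frac12\phi_zJx$. The symbols $D$, $D^2$ and $|\cdot|$ are always Euclidean. For $\phi=\psi(x)-z$ we have
\[
\nabla_H\phi=P\psi:=\nabla\psi-\tfrac12Jx,\qquad(\nabla_H^2\phi)^\ast=D^2\psi.
\]

The level-set equations of \eqref{law high} and \eqref{law one} have the form
\begin{equation}\label{eq}
u_t+F\big(\nabla_Hu,(\nabla_H^2u)^\ast\big)=0,
\end{equation}
where $-F(\eta,Y)/|\eta|$ is the speed evaluated at $\nu=\eta/|\eta|$ and at the eigenvalues of $Y/|\eta|$ on $\eta^\perp$. The function $F$ is continuous for $\eta\ne0$, nonincreasing in $Y$, and geometric:
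\begin{equation}\label{geom}
F(\rho\eta,\ \rho Y+\eta\otimes\xi+\xi\otimes\eta)=\rho F(\eta,Y)\qquad(\rho>0,\ \xi\in\R^{2n}).
\end{equation}
We abbreviate $F(\nabla_H\phi,(\nabla_H^2\phi)^\ast)$ to $F[\phi]$.

Equation \eqref{eq} is invariant under left translations. With $R(x',x'')=(x',-x'')$, the \textit{reflection} $(x,z)\mapsto(Rx,-z)$ is an automorphism of $\HH^n$. It preserves \eqref{law high} and replaces $g(\nu,\kappa)$ by $g(R\nu,\kappa)$ in \eqref{law one}. The substitution $u\mapsto-u$ replaces $g(\nu,\kappa)$ by $-g(-\nu,-\kappa)$.

\subsection{Derivatives of auxiliary functions}\label{sec aux}
In this subsection $n=1$. We call a quadratic form $\psi_0$ on $\R^2$ \textit{ruled} if $\det D^2\psi_0=-1/4$. The matrix $D^2\psi_0-J/2$ then has rank one and skew part $-J/2$. Hence there are a unit vector $e$ and $\alpha\in\R$ with
\[
P\psi_0=s(\alpha e-Je),\qquad s=\la e,x\ra.
\]
Let $\psi=\psi_0+W(s)$ and $B(s)=\alpha s+W'(s)$. The horizontal curvature of the level sets of $\psi-z$ is $\kappa=\dive(P\psi/|P\psi|)$, and
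\begin{equation}\label{curv}
P\psi=Be-sJe,\qquad
\kappa=\frac{d}{ds}\frac{B}{\sqrt{s^2+B^2}}=\frac{s(sW''-W')}{|P\psi|^3}.
\end{equation}
In particular, $\kappa=0$ off the line $s=0$ when $W=0$.

If $S$ is symmetric and $\det S<0$, there are ruled forms $\psi_0^\pm$ with
\begin{equation}\label{sandwich}
D^2\psi_0^-<S<D^2\psi_0^+.
\end{equation}
Indeed, write $S=\operatorname{diag}(s_1,s_2)$ with $s_1>0>s_2$, and take $\operatorname{diag}(\frac1{4\Lambda},-\Lambda)$ and $\operatorname{diag}(\Lambda,-\frac1{4\Lambda})$ with $\Lambda$ large.

\begin{lem}[Barriers at a saddle]\label{lem saddle}
Let $\phi(p,t)$ be smooth and have a saddle at $(0,0)$, with $\phi=0$, $\phi_z=-\lambda<0$ and $\phi_t=\tau$ there. There are ruled forms $\psi_0^\pm$ and $C>0$ such that, for
\[
\Theta^\pm(r)=\lambda r\pm Cr^2,\qquad \Phi^\pm=\Theta^\pm(\psi_0^\pm(x)-z)+\tau t\pm Ct^2,
\]
the functions $\pm(\Phi^\pm-\phi)$ vanish to first order at $(0,0)$ and have positive definite Hessians there. Near $(0,0)$, the noncharacteristic points of $\Phi^\pm$ are dense, the level sets have zero horizontal curvature at these points, and all other points are saddles.
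\end{lem}
\begin{proof}
At the origin $\nabla_x\phi=0$ and $D_x^2\phi=(\nabla_H^2\phi)^\ast$. Apply \eqref{sandwich} to $D_x^2\phi/\lambda$. The $x$-block of the Hessian of $\pm(\Phi^\pm-\phi)$ is then positive definite. The constant $C$ only adds $2CI$ to the $(z,t)$-block, so the whole Hessian is positive definite for large $C$. The last assertion follows from \eqref{curv}.
\end{proof}

Every saddle can be put in this position by a translation, the reflection, and the addition of a constant.

\subsection{Extrema of semiconvex functions}
A function $w$ is \textit{semiconvex} if $w+C|\cdot|^2$ is locally convex for some $C$. Its gradient is continuous on the set where it exists. By Alexandrov's theorem, $w$ is twice differentiable almost everywhere. This means that $w$ has a second-order expansion and that $Dw$ has the corresponding first-order expansion on its domain \cite[Chapter 13]{RW}. We use Jensen's lemma in the following form.

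\begin{lem}[Maxima of semiconvex functions]\label{jensen}
Let $w=w_1+w_2$, with $w_1,w_2$ semiconvex, have a local maximum at $\xi_0$, and let $N$ be a null set. Then $w_1,w_2$ are differentiable at $\xi_0$. There are points $\xi_j\to\xi_0$, $\xi_j\notin N$, at which both are twice differentiable, such that $Dw_i(\xi_j)\to Dw_i(\xi_0)$ and $D^2w_i(\xi_j)\to X_i$ with $X_1+X_2\le0$.
\end{lem}

This follows from \cite[Theorem A.2 and Lemma A.3]{CIL} applied to $w-|\xi-\xi_0|^4$. The two Hessians are bounded because each is bounded below and their sum is bounded above.

\section{Definitions of solutions}\label{sec def}
\subsection{General definitions}
Let $F_\star$ and $F^\star$ be the lower and upper semicontinuous envelopes of $F$. They may be infinite at $\eta=0$. Since $F(\eta,0)\to0$ as $\eta\to0$, we have $F_\star(0,0)\le0\le F^\star(0,0)$.

\begin{defi}\label{def visc}
A real-valued upper semicontinuous function $u$ on an open subset of $\HH^n\times\R$ is a \textit{subsolution} of \eqref{eq} if, for every smooth $\phi$ and at every local maximum point of $u-\phi$,
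\begin{enumerate}
\item[(i)] $\phi_t+F_\star(\nabla_H\phi,(\nabla_H^2\phi)^\ast)\le0$;
\item[(ii)] $\phi_t\le0$ if $\phi$ depends on $t$ only.
\end{enumerate}
\textit{Supersolutions} are lower semicontinuous and are defined with local minima, $F^\star$, and the opposite inequalities. A \textit{solution} has both properties.
\end{defi}

For speeds of at most linear growth, $F_\star(0,0)=F^\star(0,0)=0$. Then (ii) follows from (i), and we recover the usual definition \cite[Definition 3.1]{FLM}. For faster growth, (i) alone would allow spatially constant functions to move. Condition (ii) excludes this; compare \cite{BD,IS}.

\begin{defi}\label{def c}
Let $n=1$ and $c\in\R$. A subsolution $u$ is a \textit{$c$-subsolution} if, in the situation of Definition \ref{def visc},
\begin{enumerate}
\item[(iii)] $\phi_t\le c|\phi_z|$ if $\phi$ has a saddle at the maximum point.
\end{enumerate}
A supersolution is a \textit{$c$-supersolution} if $\phi_t\ge c|\phi_z|$ whenever $\phi$ has a saddle at the minimum point. A \textit{$c$-solution} has both properties.
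\end{defi}

\begin{rmk}\label{rmk weak}
Section \ref{sec comp} uses (i) only where $\nabla_H\phi\ne0$. Theorems \ref{high} and \ref{one} therefore remain true if (i) is required only at such points.
\end{rmk}

\begin{rmk}\label{rmk classical}
Suppose that $w\in C^2$, that the points with $\nabla_Hw\ne0$ are dense, and that $w_t+F[w]\le0$ at these points. Then $w$ satisfies (i), by the definition of $F_\star$ and its monotonicity. If $w_z$ does not vanish, (ii) is vacuous.
\end{rmk}

\subsection{An explicit subsolution}
A fast speed can move a line of saddles vertically at any rate.

\begin{prop}\label{prop explicit}
Let $n=1$ and assume \eqref{nonosgood} with the plus sign. For every ruled form $\psi_0$ and every $c>0$ there is a $C^2$ function $f=\psi_0+o(|x|^2)$ near $0$ such that $f(x)-z+ct$ is a $c$-subsolution.
\end{prop}
\begin{proof}
Put $G(\kappa)=1+\min_\nu g(\nu,\kappa)_+$ for $\kappa\ge0$. Since $g$ is bounded below for $\kappa\ge0$, the function $1/G$ is integrable. Let $\omega_0(r)$ be the length of the interval $\{\kappa\ge0:G(\kappa)<2c/r\}$. Then $\omega_0$ is nonincreasing, $G(\omega_0(r))\ge2c/r$, and by Fubini's theorem
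\[
\int_0^\infty\omega_0\,dr=2c\int_0^\infty\frac{d\kappa}{G}<\infty.
\]
The function $\omega(r)=\frac2r\int_{r/2}^r\omega_0\ge\omega_0(r)$ is continuous, nonincreasing and integrable. Hence $r\omega(r)\to0$ as $r\to0$, and
\[
r\,g(\nu,\omega(r))\ge c\qquad(0<r\le c,\ \nu\in S^1).
\]
In the notation of Section \ref{sec aux}, set for small $r$ and $|s|$
\[
\sigma(r)=\frac{\alpha}{\sqrt{1+\alpha^2}}+\int_0^r\omega,\qquad
B(s)=\frac{s\,\sigma(|s|)}{\sqrt{1-\sigma(|s|)^2}}.
\]
Because $r\omega(r)\to0$, we have $B\in C^1$ and $B'(0)=\alpha$. Let $f=\psi_0+W(s)$, where $W(0)=0$ and $W'=B-\alpha s$. Then $f\in C^2$ and $f=\psi_0+o(|x|^2)$.

For $s\ne0$, \eqref{curv} gives $|Pf|\ge|s|$ and $\kappa=\omega(|s|)$. Thus $|Pf|g(\nu,\kappa)\ge c$, and Remark \ref{rmk classical} yields (i) and (ii). Every test function has $\phi_t=c$ and $\phi_z=-1$, which gives (iii).
\end{proof}

\section{Comparison principle}\label{sec comp}
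\subsection{The structure of a contact}
We first reduce a failure of comparison to a stationary problem for two graphs. The laws \eqref{law high} and \eqref{law one} are treated together.

\begin{prop}[Reduction to graphs]\label{prop red}
Suppose that $u$ and $v$ violate {\rm(CP)}. Then, possibly after the reflection, there are numbers $\tau_1>\tau_2$, a semiconvex function $f$ and a semiconcave function $h$ near $0\in\R^{2n}$ with the following properties.
\begin{enumerate}
\item[(a)] $f(0)=h(0)=0$, $\nabla f(0)=\nabla h(0)=0$, and $f<h$ away from $0$.
\item[(b)] Almost everywhere on $\{Pf\ne0\}$ and on $\{Ph\ne0\}$, respectively,
\[
\tau_1+F(Pf,D^2f)\le0,\qquad \tau_2+F(Ph,D^2h)\ge0.
\]
\item[(c)] There is a symmetric matrix $Q$ with $(JQ)^2=I/4$ such that
\[
f(x)\le\tfrac12\la Qx,x\ra+o(|x|^2),\qquad h(x)\ge-\tfrac12\la Qx,x\ra+o(|x|^2).
\]
\item[(d)] If $n=1$, $u$ is a $c$-subsolution and $v$ is a $c$-supersolution, then $\tau_1\le c\le\tau_2$.
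\end{enumerate}
\end{prop}

For $n=1$, the identity $(JQ)^2=I/4$ means $\det Q=-1/4$. By Lemma \ref{jensen}, property (b) implies that
\begin{equation}\label{test f}
\tau_1+F(P\psi,D^2\psi)\le0
\end{equation}
at every local maximum point of $f-\psi$ near which $\psi$ is smooth and $P\psi\ne0$. The analogous statement holds for $h$.

\begin{proof}
\textbf{Step 1. Regularization.}
Choose $T'<T$ and a smooth $\chi(t)\ge0$ with $\chi'>0$ such that $u-v-\chi$ has a positive maximum on $Z=\ol\Omega\times[0,T']$ and is nonpositive on $\partial(\Omega\times(0,T'))$. As in \cite{W}, we regularize by left translations:
\[
u^\ep(p,t)=\max_{(p',t')\in Z}\Big\{u(p',t')-\frac{|p'\cdot p^{-1}|^2+|t'-t|^2}{\ep}\Big\},\qquad v_\ep=-(-v)^\ep.
\]
The functions $u^\ep$ and $-v_\ep$ are semiconvex on bounded sets, and on $Z$ they decrease to $u$ and $-v$ as $\ep\downarrow0$. So the maximizers of $u^\ep-v_\ep-\chi$ on $Z$ accumulate only at maximizers of $u-v-\chi$. At these points $u^\ep$ and $v_\ep$ are bounded uniformly in $\ep$. It follows that, for small $\ep$ and $(p,t)$ near these points, the optimal $(p',t')$ lies in $\Omega\times(0,T')$.

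A test function for $u^\ep$ at such a point $(p,t)$ is a test function for a left translate and time shift of $u$. Thus $u^\ep$ and $v_\ep$ inherit conditions (i) and (ii), and (iii) if it is assumed, near all the maximizers. We fix such an $\ep$ and write $u,v$ for $u^\ep,v_\ep$.

\textbf{Step 2. Localization.}
For $\gamma\in\HH^n$ near $0$, consider the Lipschitz function
\[
M(\gamma)=\max_{(q,t)\in Z}\{u(\gamma\cdot q,t)-v(q,t)-\chi(t)\}.
\]
Its maximizers stay in the region where the viscosity inequalities hold. At a maximizer, $u(\gamma\,\cdot\,,\cdot)$ and $v$ are differentiable, their spatial gradients agree, and $u_t-v_t=\chi'>0$. Their common horizontal gradient $\eta$ must vanish. Otherwise Lemma \ref{jensen} gives matrices $X\le Y$ with
\[
u_t+F(\eta,X)\le0\le v_t+F(\eta,Y),
\]
and so $u_t\le v_t$.

Suppose that $M$ is constant near $0$, and let $(q_0,t_0)$ be a maximizer for $\gamma=0$. Then $u(p,t)-v(q,t)-\chi(t)$ has a local maximum at $(q_0,q_0,t_0)$. The semiconcave function $v(q_0,\cdot)$ is touched from above at $t_0$ by a parabola. Hence $u$ is touched from above by a smooth function of $t$, and (ii) gives $u_t\le0$. In the same way $v_t\ge0$, a contradiction.

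Therefore $M$ has a nonzero differential at some small $\gamma$. Translating $u$, we assume this happens at $\gamma=0$. If $(q,t)$ is a maximizer and $q=(y,w)$, then $DM(0)$ is the differential of $\gamma\mapsto u(\gamma\cdot q,t)$ at $0$. Since $\nabla_Hu(q,t)=0$, this reads
\[
DM(0)=u_z(q,t)\,(-Jy,\,1).
\]
So $u_z\ne0$, and all maximizers have the same horizontal component $y$.

After a left translation, the addition of constants and possibly the reflection, we obtain a point $(0,t_0)$ at which
\[
u=v=0,\qquad u_z=v_z=-\lambda<0,\qquad u_t>v_t.
\]
Moreover, $u(x,z,t_0)<v(x,z,t_0)$ for small $(x,z)$ with $x\ne0$.

\textbf{Step 3. Level sets as graphs.}
By continuity of the gradients, $u$ and $v$ decrease in $z$ at rate at least $\lambda/2$ near $(0,t_0)$. For $x$ near $0$ and $\beta=(t,\ell)$ near $\beta_0=(t_0,0)$, define Lipschitz functions $f,h$ by
\[
u(x,f(x,\beta),t)=\ell=v(x,h(x,\beta),t).
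\]
The function $f$ is semiconvex in $(x,\beta)$. Indeed, take two arguments at distance $d$ with midpoint $(\bar x,\bar t,\bar\ell)$, and let $\bar z$ be the mean of the two values of $f$. Semiconvexity of $u$ gives $u(\bar x,\bar z,\bar t)\le\bar\ell+Cd^2$, so that $f(\bar x,\bar t,\bar\ell)\le\bar z+2Cd^2/\lambda$. Likewise $h$ is semiconcave.

We have $f(x,\beta_0)\le h(x,\beta_0)$, with equality exactly at $x=0$. At $(0,\beta_0)$ we also have $f_t=u_t/\lambda>v_t/\lambda=h_t$. Shrinking the neighborhood, we find $\tau_1>\tau_2$ such that $f_t\ge\tau_1$ and $h_t\le\tau_2$ at all points of differentiability.

Let a smooth function $\psi$ touch $f$ from above at $(\hat x,\hat t,\hat\ell)$. Then $\psi_\ell<0$ there, because $u$ is Lipschitz. The equation $z=\psi(x,t,\phi)$ defines a smooth function $\phi(x,z,t)$ that touches $u$ from above. It satisfies $\phi-\hat\ell=\rho\,(\psi(x,t,\hat\ell)-z)$ with a smooth factor $\rho>0$. By \eqref{geom}, at the point of contact,
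\begin{equation}\label{graph i}
\tau_1+F(P\psi,D_x^2\psi)\le0\qquad\text{if }P\psi\ne0.
\end{equation}
If (iii) holds, then also
\begin{equation}\label{graph iii}
\tau_1\le c\qquad\text{if }P\psi=0\text{ and }\det D_x^2\psi<0.
\end{equation}
The reverse inequalities hold for $h$ and $\tau_2$.

\textbf{Step 4. Translating the graphs.}
Fix a small $r>0$. For $(a,\beta,\beta')$ near $(0,\beta_0,\beta_0)$ put
\[
m(a,\beta,\beta')=\max_{|y|\le r}\big\{f(y+a,\beta)-h(y,\beta')+\tfrac12\la a,Jy\ra\big\}.
\]
This function is semiconvex, and all maximizers satisfy $|y|<r$. By Fubini's theorem we can fix $\beta,\beta'$ so that $f$, $h$ and $m$ are twice differentiable, in all their variables, at $(x,\beta)$, $(y,\beta')$ and $(a,\beta,\beta')$ for almost all $x$, $y$ and $a$. We now omit these fixed parameters. By \eqref{graph i}, the functions $f$ and $h$ satisfy (b).

Let $y$ be a maximizer for $a$, and let $x=y+a$. The first-order condition is $Pf(x)=Ph(y)$. As in Step 2, Lemma \ref{jensen} and (b) show that this vector is zero. If $m$ is differentiable at $a$, then
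\[
\nabla m(a)=\nabla f(x)+\tfrac12Jy=\tfrac12J(x+y).
\]
Thus the maximizer is unique, and $x=x(a)$ satisfies
\begin{equation}\label{xa}
x(a)=\tfrac12a-J\nabla m(a),\qquad \nabla f(x(a))=\tfrac12Jx(a).
\end{equation}

\textbf{Step 5. The Hessian of $m$.}
Fix $a$ at which $m$ is twice differentiable in all its variables, with corresponding points $x,y$. Set $Q=D_a^2m$ and $\Pi=\frac12I-JQ$.

Let $b_0,\dots,b_N=b_0$ be a closed polygon in $\R^{2n}$. Choose points of differentiability of $m$ of the form $a+\delta b_i+o(\delta)$, as $\delta\to0$. By \eqref{xa}, they correspond to points $x_i=x+\delta\Pi b_i+o(\delta)$. Semiconvexity gives
\[
f(x_{i+1})-f(x_i)\ge\tfrac12\la Jx_i,x_{i+1}-x_i\ra-C|x_{i+1}-x_i|^2.
\]
Sum over $i$, divide by $\delta^2$ and let $\delta\to0$. The result is
\[
\sum_i\la J\Pi b_i,\Pi b_{i+1}\ra\le2C\sum_i|\Pi(b_{i+1}-b_i)|^2.
\]
Apply this to finer and finer subdivisions of the boundary of the triangle with vertices $0,b,b'$. The left side equals $\la J\Pi b,\Pi b'\ra$ and the right side tends to zero. Since $b,b'$ are arbitrary,
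\[
0=\Pi^TJ\Pi=\tfrac14J+QJQ,
\]
which is $(JQ)^2=I/4$.

The definition of $m$ gives
\begin{align*}
f(\tilde x,\tilde\beta)&\le m(\tilde x-y,\tilde\beta,\beta')+h(y,\beta')-\tfrac12\la\tilde x,Jy\ra,\\
h(\tilde y,\tilde\beta)&\ge-m(x-\tilde y,\beta,\tilde\beta)+f(x,\beta)+\tfrac12\la x,J\tilde y\ra,
\end{align*}
with equality at $(x,\beta)$ and $(y,\beta')$, respectively. The right sides have second-order expansions there, with spatial Hessians $Q$ and $-Q$. Hence $f$ and $h$ have smooth test functions with spatial Hessians $\pm(Q+\delta I)$, for any $\delta>0$. If $n=1$, these have negative determinant for small $\delta$, and \eqref{graph iii} proves (d).

Finally, replace $f$ and $h$ by
\[
\xi\mapsto f(x+\xi)-f(x)-\tfrac12\la Jx,\xi\ra,\qquad
\xi\mapsto h(y+\xi)-h(y)-\tfrac12\la Jy,\xi\ra.
\]
This only shifts the arguments of $Pf,Ph,D^2f,D^2h$, so (b) is preserved. Property (a) follows from the uniqueness of the maximizer and from $Pf(x)=Ph(y)=0$. Property (c) follows from the last two inequalities.
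\end{proof}

\subsection{Proof of the comparison theorem for $n=1$}
\begin{proof}[Proof of Theorem \ref{one}]
Part (b) follows from Proposition \ref{prop red}(d), which contradicts $\tau_1>\tau_2$.

For part (a), suppose that (CP) fails and take $f,h$ from Proposition \ref{prop red}. We show that $\tau_1\le0$. By (c) and \eqref{sandwich}, there is a ruled form $\psi_0$ such that $f-\psi_0$ has a strict local maximum at $0$. Let $e,\alpha,s$ be as in Section \ref{sec aux}, and put
\[
L=1+|\alpha|,\qquad G(\kappa)=1+\max_\nu g(\nu,\kappa)_+.
\]

Fix $\ep>0$. By \eqref{osgood}, the open set $\{(\rho,\kappa):\kappa>0,\ 0<\rho<\ep/G(\kappa)\}$ has infinite area. As $G$ is nondecreasing, this set is the region under the graph of a lower semicontinuous function of $\rho\in(0,\ep)$, with values in $[0,\infty]$. That function has a smooth, nonnegative, compactly supported minorant with integral $L^3\pi/2$. Integrating the minorant and dividing by $L^3$, we obtain a smooth nondecreasing function $\theta$ with
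\begin{equation}\label{theta}
\theta=0\text{ near }0,\qquad \theta=\frac\pi2\text{ on }[\ep,\infty),\qquad
\rho\,G(L^3\theta'(\rho))\le\ep\ \text{ where }\theta'>0.
\end{equation}

Let $\rho_0>0$ be the largest zero of $\theta$. Define $b:[0,\infty)\to[0,\ep]$ by
\[
r=\rho\sin\theta(\rho),\qquad b(r)=\rho\cos\theta(\rho),\qquad \rho\ge\rho_0.
\]
Since $dr/d\rho=\sin\theta+\rho\theta'\cos\theta>0$ for $\rho>\rho_0$, the function $b$ is continuous, and smooth for $r>0$. Also $b(0)=\rho_0$ and
\begin{equation}\label{turn}
\frac{r(b-rb')}{\rho^3}=-\frac{d}{dr}\cos\theta
=\frac{\theta'\sin\theta}{\sin\theta+\rho\theta'\cos\theta}\in[0,\theta'].
\end{equation}

Set $\psi_\ep=\psi_0-\int_0^{|s|}b(r)\,dr$. Then $\psi_\ep\to\psi_0$ locally uniformly, so $f-\psi_\ep$ has local maximum points $x_\ep\to0$. They do not lie on the line $s=0$, because $f$ is semiconvex and $-\psi_\ep$ has a convex corner there.

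At $x_\ep$ let $r=|s|$, so that $\rho=(r^2+b^2)^{1/2}\to0$ as $\ep\to0$. Formulas \eqref{curv} and \eqref{turn} give
\[
\rho/L\le|P\psi_\ep|\le L\rho,\qquad \kappa\le L^3\theta'(\rho).
\]
By \eqref{test f} and \eqref{theta},
\[
\tau_1\le L\rho\,G(L^3\theta'(\rho))\le L\max\{\ep,\rho G(0)\}\longrightarrow0.
\]

The function $-h\circ R$ satisfies the first inequality of Proposition \ref{prop red}(b) with $-\tau_2$ and the law $-g(-R\nu,-\kappa)$. It satisfies the first bound in (c) with $RQR$. The same argument, with the other sign in \eqref{osgood}, gives $\tau_2\ge0$. This contradicts $\tau_1>\tau_2$.
\end{proof}

\subsection{Proof of the comparison theorem for $n\ge2$}
For $k\in\R$, the matrices $kI\pm J/2$ commute and multiply all lengths by $(k^2+1/4)^{1/2}$. So the Cayley transform
\[
O=(kI+J/2)(kI-J/2)^{-1}
\]
is orthogonal.

\begin{lem}[Strict ordering of eigenvalues]\label{lem cayley}
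Let $X,Y$ be symmetric matrices such that
\begin{equation}\label{XY}
\la X\xi,\xi\ra-\la Y\eta,\eta\ra\le k|\xi-\eta|^2+\la\xi,J\eta\ra\qquad(\xi,\eta\in\R^{2n}).
\end{equation}
Then $X\le Y':=O^TYO$. Let $\nu$ be a unit vector, and let $\mu_i$ and $\mu_i'$ be the eigenvalues of $X$ and $Y'$ on $\nu^\perp$, in increasing order. Then $\mu_i\le\mu_i'$ for all $i$, with equality for at most one $i$.
\end{lem}
\begin{proof}
Put $\xi=(kI-J/2)w$ and $\eta=O\xi=(kI+J/2)w$. Then $\xi-\eta=-Jw$ and $\la\xi,J\eta\ra=-k|w|^2$. The right side of \eqref{XY} vanishes, so $X\le Y'$ and $\mu_i\le\mu_i'$.

If $\la X\xi,\xi\ra=\la Y'\xi,\xi\ra$, then \eqref{XY} is an equality at $(\xi,O\xi)$. Differentiating in the first variable gives
\begin{equation}\label{null}
2X\xi=2k(\xi-\eta)+J\eta=-J\xi.
\end{equation}
In particular $\la X\xi,\xi\ra=0$.

Choose orthonormal eigenbases of the two forms on $\nu^\perp$. Let $V_i$ be spanned by the eigenvectors of $X$ with index at least $i$, and $V_i'$ by those of $Y'$ with index at most $i$. A unit vector $\xi\in V_i\cap V_i'$ satisfies
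\[
\mu_i\le\la X\xi,\xi\ra\le\la Y'\xi,\xi\ra\le\mu_i'.
\]
Hence $\mu_i=\mu_i'$ forces $\mu_i=0$.

Suppose that equality holds for two indices $i<j$. Then both forms vanish on $V_i\cap V_j'$, which has dimension at least two. Every $\xi$ in this space is in the kernel of $X$ on $\nu^\perp$, that is, $X\xi\in\R\nu$. By \eqref{null}, $\xi\in\R J\nu$. This contradicts the dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
Suppose that (CP) fails and take $f,h,Q$ from Proposition \ref{prop red}.

\textbf{Case A.} $\K\ne(0,\infty)^{2n-1}$. On the product of two small closed balls around $0$, let
\[
\Psi(x,y)=f(x)-h(y)-\tfrac12\la x,Jy\ra.
\]
By (a), for large $k$ the function $\Psi-\frac k2|x-y|^2$ attains its maximum at an interior point. There
\begin{equation}\label{PP}
Pf(x)=(kI-J/2)(x-y),\qquad Ph(y)=(kI+J/2)(x-y).
\end{equation}
Suppose that $x\ne y$. Lemma \ref{jensen} gives $X,Y$ satisfying \eqref{XY} and the inequalities in (b). Since $Ph=O\,Pf$ and $F$ is invariant under rotations,
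\[
\tau_1\le-F(Pf,X)\le-F(Pf,O^TYO)=-F(Ph,Y)\le\tau_2,
\]
which is false. So $x=y$, and consequently $\Psi\le\frac k2|x-y|^2$ for this large $k$.

We now redefine
\[
k=\limsup_{(x,y)\to0,\ x\ne y}\frac{2\Psi(x,y)}{|x-y|^2}.
\]
This number is finite, by the bound just proved and by $\Psi(x,0)\ge-C|x|^2$. Choose pairs $\zeta_j\to0$ that realize the upper limit, and let $r_j>0$ be the distance between the two components of $\zeta_j$. There are positive $\ep_j\to0$ such that $\Psi-\frac k2|x-y|^2$ is at least $-\ep_jr_j^2$ at $\zeta_j$, and at most $\ep_jr_j^2$ on the closed ball of radius $r_j/4$ around $\zeta_j$. Hence
\[
\Psi(x,y)-\tfrac k2|x-y|^2-64\ep_j|(x,y)-\zeta_j|^2
\]
has a maximum inside this ball, where $|x-y|>r_j/2$.

By Lemma \ref{jensen} we can choose points $x_j,y_j$ at which the inequalities in (b) hold, \eqref{PP} holds up to $o(|x_j-y_j|)$, and the Hessians satisfy \eqref{XY} up to $o(1)(|\xi|^2+|\eta|^2)$. These Hessians are bounded, by \eqref{XY} and semiconvexity. Put $a_j=|Pf(x_j)|$ and $a_j'=|Ph(y_j)|$. Along a subsequence,
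\begin{gather*}
a_j/a_j'\to1,\qquad Pf(x_j)/a_j\to\nu,\qquad Ph(y_j)/a_j'\to O\nu,\\
D^2f(x_j)\to X,\qquad D^2h(y_j)\to Y,
\end{gather*}
and $X,Y$ satisfy \eqref{XY}.

Let $\mu^j$ and $\tilde\mu^j$ be the vectors of ordered eigenvalues of $D^2f(x_j)$ on $Pf(x_j)^\perp$ and of $D^2h(y_j)$ on $Ph(y_j)^\perp$. They converge to the vectors $\mu$ and $\mu'$ of Lemma \ref{lem cayley}. We claim that, for large $j$,
\begin{equation}\label{EE}
E(\mu^j)/a_j\le E(\tilde\mu^j)/a_j'.
\end{equation}

If $\mu\notin\ol\K$, the left side is eventually zero and the right side is nonnegative. If $\mu\in\ol\K$, then $\bar\mu=(\mu+\mu')/2\in\ol\K$. Suppose that $\bar\mu\in\partial\K$. There is a linear form $\Lambda$, positive on $\K$, with $\Lambda(\bar\mu)=0$. Its coefficients are nonnegative, and $\Lambda(\mu'-\mu)=-2\Lambda(\mu)\le0$. By Lemma \ref{lem cayley}, $\Lambda$ is a multiple of one coordinate. By symmetry $\K=(0,\infty)^{2n-1}$, which we have excluded. Thus $\bar\mu\in\K$. Since $n\ge2$, Lemma \ref{lem cayley} also gives $\mu\ne\mu'$. Therefore $E(\mu)<E(\mu')$, and \eqref{EE} follows.

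By (b), \eqref{EE} and the monotonicity of $g$,
\[
\frac{\tau_1}{a_j}\le g\Big(\frac{E(\mu^j)}{a_j}\Big)\le g\Big(\frac{E(\tilde\mu^j)}{a_j'}\Big)\le\frac{\tau_2}{a_j'}.
\]
Multiplying by $a_j$ and letting $j\to\infty$, we get $\tau_1\le\tau_2$, a contradiction.

\textbf{Case B.} $\K=(0,\infty)^{2n-1}$. Since $(JQ)^2=I/4$, the spaces $L_\pm=\ker(Q\mp J/2)$ are complementary. On each of them, the symmetric form $Q$ agrees with the skew form $\pm J/2$, so both forms vanish there. Hence $\dim L_\pm=n$, and the invertible matrix $Q$ has signature $(n,n)$. Moreover, there are $\ell_\pm\in L_\pm$ with $\la\ell_+,J\ell_-\ra=1$.

For small $\delta>0$ put $\xi=\ell_++\delta\ell_-$ and
\[
Q'=Q+\delta\Big(J\ell_-\otimes J\ell_-+I-\frac{\xi\otimes\xi}{|\xi|^2}\Big).
\]
Then $Q'>Q$, the signature of $Q'$ is $(n,n)$, and $(Q'-J/2)\xi=0$. Choose $\eta$ outside the range of $Q'-J/2$ and set
\[
\psi_\ep(x)=\tfrac12\la Q'x,x\ra+\ep\la\eta,x\ra.
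\]
Then $P\psi_\ep$ never vanishes. By (c), $f-\psi_\ep$ has local maximum points $x_\ep\to0$. Because $n\ge2$, the form $Q'$ has a negative direction in every hyperplane. So $E=0$ on the level sets of $\psi_\ep-z$, and \eqref{test f} gives
\[
\tau_1\le|P\psi_\ep(x_\ep)|\,g(0)\longrightarrow0.
\]
The matrix $-Q'-J/2=-(Q'-J/2)^T$ is singular too. The same argument for $h$ and $-Q'$ gives $\tau_2\ge0$, again a contradiction.
\end{proof}

\section{Stability}\label{sec stab}
From now on, sub- and supersolutions are semicontinuous on $\HH^n\times[0,\infty)$ and are tested for $t>0$, unless another domain is indicated.

Our barriers are tori of revolution, which have no characteristic points (compare \cite{BFF,FLM}). For $r>0$, the function $((|x|-2r)^2+z^2)/r^2$ has nonzero horizontal gradient wherever its value lies in $(0,1]$. Let $\zeta$ be a left translate of it with $\zeta(0)=0$. The compact sets $\T_r=\{\zeta\le1\}$ shrink to $\{0\}$ as $r\to0$. Put
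\[
C_r=1+\max_{1/4\le\zeta\le1}\big(|F[\zeta]|+|F[-\zeta]|\big),\qquad \delta_r=\frac1{4C_r}.
\]
Any larger constant $C_r$ would serve as well.

\begin{lem}[Finite speed of propagation]\label{lem speed}
Every subsolution $w$ satisfies
\begin{equation}\label{speed}
w(p,t)\le\max_{p\cdot\T_r}w(\cdot,s)\qquad(r>0,\ 0\le s\le t<s+\delta_r).
\end{equation}
Conversely, \eqref{speed} implies condition {\rm(ii)}. The symmetric statements hold for supersolutions.
\end{lem}
\begin{proof}
We may take $p=0$. Let $A$ be the right side of \eqref{speed}, let $t_1=s+\delta_r$, and put $\xi(q,t)=\zeta(q)+C_r(t-s)$. For $1/2\le a\le3/4$ define
\[
m(a)=\max_{\T_r\times[s,t_1)}\Big\{w-\Lambda(\xi-a)_+^2-\frac{\ep}{t_1-t}\Big\}.
\]
If \eqref{speed} fails, then $m(a)>A$ for small $\ep$, independently of $a$ and $\Lambda$. For large $\Lambda$, all maximizers are then interior.

A maximizer with $\xi>a$ has $\zeta>1/4$ and contradicts (i), by \eqref{geom} and the choice of $C_r$. A maximizer with $\xi<a$ contradicts (ii). So $\xi=a$ at every maximizer. It follows that
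\[
0\le m(a')-m(a)\le\Lambda(a'-a)^2\qquad(a<a'),
\]
and $m$ is constant. A maximizer for $a=1/2$ is then also a maximizer for $a=3/4$, which is impossible.

Conversely, let $w-\chi(t)$ have a local maximum at $(p,t)$. For small $r$ and $s<t$ close to $t$, \eqref{speed} gives $\chi(s)\ge\chi(t)$. Hence $\chi'(t)\le0$.
\end{proof}

Let $u_0$ be continuous and constant outside a compact set. Iterating Lemma \ref{lem speed} shows that a continuous solution with initial value $u_0$ lies between $\min u_0$ and $\max u_0$. On each bounded time interval, it also equals the same constant outside a compact set. This set depends only on $u_0$, the interval and a bound for $C_1$.

\begin{lem}[Limits of subsolutions]\label{lem stab}
Let $u_0$ be continuous and bounded. Consider subsolutions $w$ with $w(\cdot,0)\le u_0$.
\begin{enumerate}
\item[(a)] The upper semicontinuous envelope $\ol w$ of the supremum of a nonempty family of them is a subsolution.
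\item[(b)] Let $w_j$ be uniformly bounded subsolutions of this kind for speeds $g_j\to g$ locally uniformly. Then their upper half-relaxed limit $\ol w$ satisfies {\rm(ii)}, and satisfies {\rm(i)} for $g$ where $\nabla_H\phi\ne0$.
\end{enumerate}
In both cases $\ol w(\cdot,0)\le u_0$. If $n=1$, $c\ge0$ and all the given functions satisfy {\rm(iii)}, so does $\ol w$.
\end{lem}
\begin{proof}
The constants $C_r$ can be chosen independently of $j$. Estimate \eqref{speed} bounds all the functions by $\sup u_0$ and passes to $\ol w$. This proves (ii). With $s=0$, it also gives $\ol w(p,0)\le\max_{p\cdot\T_r}u_0$, and we let $r\to0$.

A strict local maximum point of $\ol w-\phi$ is a limit of local maximum points of $w_j-\phi$, for a suitable sequence of the given functions \cite[Sections 4 and 6]{CIL}. This proves the assertions about (i).

For (iii), replace $\phi$ by the function $\Phi=\Phi^+$ of Lemma \ref{lem saddle}. At each approximating maximum point, either $\Phi_t\le c|\Phi_z|$ or $\Phi_t\le|\nabla_H\Phi|\,g_j(\nu,0)$, where $g_j=g$ in case (a). The last quantity tends to zero. As $c\ge0$, we obtain $\phi_t\le c|\phi_z|$.
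\end{proof}

\section{Existence theorem}\label{sec exist}
We use Perron's method \cite{I}. It produces a continuous solution even when comparison fails. Let $u_0$ be continuous and constant outside a compact set. For $n\ge2$, let $\mathcal S$ be the set of subsolutions with $w(\cdot,0)\le u_0$. For $n=1$, fix $c\ge0$ and include only $c$-subsolutions in $\mathcal S$.

\begin{prop}[Maximal subsolutions]\label{prop perron}
The function $U=\sup\mathcal S$ belongs to $\mathcal S$ and is a continuous solution with initial value $u_0$. If $n=1$, it is also a $0$-supersolution.
\end{prop}
\begin{proof}
The function equal to $u_0$ at $t=0$ and to $\min u_0$ for $t>0$ belongs to $\mathcal S$. Together with Lemma \ref{lem stab}, this shows that $U\in\mathcal S$, $U\ge\min u_0$ and $U(\cdot,0)=u_0$. Invariance under left translations gives
\begin{equation}\label{equi}
|U(\gamma\cdot p,t)-U(p,t)|\le\sup_q|u_0(\gamma\cdot q)-u_0(q)|,
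\end{equation}
and the right side tends to zero as $\gamma\to0$.

We next show that
\begin{equation}\label{lower}
U(p,t)\ge\min_{p\cdot\T_r}U(\cdot,s)\qquad(0\le s\le t<s+\delta_r).
\end{equation}
Take $p=0$, let $A$ be the right side, and let $\xi,t_1$ be as in the proof of Lemma \ref{lem speed}. Put
\[
b=A-\Lambda(\xi-\tfrac12)_+^3-\frac{\ep}{t_1-t}\quad\text{on }\T_r\times[s,t_1),
\]
and $b=-\infty$ elsewhere. For large $\Lambda$ we have $b<U$ on the parabolic boundary of this cylinder. Inside it, $b_t<0$. Moreover $b_t+F[b]<0$ where $\xi>1/2$, and the first and second spatial derivatives of $b$ vanish elsewhere. So $b$ satisfies there all the test conditions that define $\mathcal S$. A test function for $\max\{U,b\}$ is a test function either for $U$, or for $b$ at an interior point. Hence $\max\{U,b\}\in\mathcal S$, so $U\ge b$. Letting $\ep\to0$ proves \eqref{lower}.

By \eqref{speed}, \eqref{equi} and \eqref{lower}, $U$ is continuous. By \eqref{lower}, it satisfies the supersolution condition (ii).

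Suppose that the supersolution condition (i) fails for a test function $\phi$, which we may assume touches $U$ strictly from below. Then $\phi_t+F^\star[\phi]<0$ near the point of contact. We have $F^\star(0,0)\ge0$. For $n=1$ we also have $F^\star(0,Y)\ge0$ when $\det Y<0$, as one sees by letting $\eta\to0$ with $\la YJ\eta,J\eta\ra=0$. Therefore $\phi$ locally satisfies all the test conditions that define $\mathcal S$. Replacing $U$ by $\max\{U,\phi+\ep\}$ in a small neighborhood contradicts maximality.

Finally, let $n=1$ and suppose that $\phi$ touches $U$ from below at a saddle with $\phi_t<0$. The function $\Phi^-$ of Lemma \ref{lem saddle} touches $U$ strictly from below. By that lemma and Remark \ref{rmk classical}, it is a $0$-subsolution near the point. This gives the same contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wp}]
Existence is Proposition \ref{prop perron}, with $c=0$ if $n=1$. On a bounded time interval, any two continuous solutions agree outside a compact set. Uniqueness therefore follows from Theorems \ref{high} and \ref{one}.

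Let $g_j\to g$, and let $\ol u\ge\underline u$ be the half-relaxed limits of the $0$-solutions $u_j$. On bounded time intervals they agree outside a compact set. Apply Lemma \ref{lem stab}(b) to $u_j$ and to $-u_j$. Theorem \ref{one}(b) and Remark \ref{rmk weak} then give $\ol u\le u\le\underline u$, where $u$ is the $0$-solution for $g$. Hence $u_j\to u$ locally uniformly.
\end{proof}

\section{Properties of the evolution}\label{sec prop}
\subsection{Uniqueness of the surface evolution}
The relabeling argument of \cite{CGG,ES} now applies.

\begin{cor}[Independence of the initial function]
Let $u$ be one of the solutions in Theorem \ref{wp}. The set $\{u(\cdot,t)>0\}$ depends on $u_0$ only through $\{u_0>0\}$. The same holds for the sets where the functions are negative.
\end{cor}
\begin{proof}
Our definitions are invariant under composition with smooth increasing diffeomorphisms $\theta$ of $\R$. By comparison, the solution map is nonexpansive in the supremum norm. Approximation then shows that $\theta\circ u$ is the solution with initial value $\theta\circ u_0$, for every continuous nondecreasing $\theta$.

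Suppose that $\{u_0>0\}\subset\{\tilde u_0>0\}$. The range of $(u_0,\tilde u_0)$ is compact. So there is such a $\theta$, vanishing on $(-\infty,0]$, with $u_0\le\theta\circ\tilde u_0$. Comparison gives $u\le\theta\circ\tilde u$, and hence $\{u>0\}\subset\{\tilde u>0\}$. The other inclusions are proved in the same way.
\end{proof}

\subsection{The velocity of a saddle}
\begin{proof}[Proof of Theorem \ref{nonuniq}]
By the symmetries of Section \ref{sec tools}, we may assume that \eqref{nonosgood} holds with the plus sign, that $p_0=0$ and $u_0(0)=0$, and that $\partial_zu_0(0)=-\lambda<0$. Let $u^c$ be the solution given by Proposition \ref{prop perron} for the constant $c$.

Apply Lemma \ref{lem saddle} to $u_0$, and Proposition \ref{prop explicit} to $\psi_0^-$. Define
\[
w^-=\Theta^-(f(x)-z+ct),\qquad w^+=\Theta^+(\psi_0^+(x)-z+ct).
\]
Near $(0,0)$, the function $w^-$ is a $c$-subsolution. The function $w^+$ is a $c$-supersolution there, since $|P\psi_0^+|\,g(\nu,0)\le c$ for small $x$ and $w_t^+=c|w_z^+|$.

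On a small Euclidean ball $\Omega$ around $0$ we have
\[
w^-(\cdot,0)<u_0<w^+(\cdot,0)\quad\text{in }\ol\Omega\setminus\{0\},
\]
with equality at $0$. By continuity, $w^-<u^c<w^+$ on $\partial\Omega\times[0,T]$ for some small $T>0$. Theorem \ref{one}(b) gives $u^c\le w^+$ in $\Omega\times[0,T)$.

The function equal to $\max\{u^c,\,w^--\ep/(T-t)\}$ in $\Omega\times[0,T)$, and to $u^c$ elsewhere, belongs to $\mathcal S$. By maximality, $u^c\ge w^-$ in $\Omega\times[0,T)$. At the origin these two bounds read
\[
|u^c(0,t)-\lambda ct|\le Cc^2t^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{high}, with $E=\kappa_1+\dots+\kappa_{2n-1}$, and Theorem \ref{one}(a) show that (c) implies (a). Proposition \ref{prop perron} and Lemma \ref{lem speed} show that (a) implies (b). If (c) fails, apply Theorem \ref{nonuniq} to a smooth compactly supported function that equals $x_1x_2-z$ near the origin. This initial value has a continuum of continuous solutions, so (b) fails.
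\end{proof}

\end{document}
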